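\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\mathrm{d}}
\newcommand{\cd}{\mathsf{CD}}
\newcommand{\tcd}{\mathsf{TCD}}
\newcommand{\tmcp}{\mathsf{TMCP}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Sub-Lorentzian manifolds do not satisfy the $\tcd$ condition]
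{Sub-Lorentzian manifolds do not satisfy the timelike curvature-dimension condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The timelike curvature-dimension condition $\tcd(K,N)$ is the synthetic form of a lower bound on the Ricci curvature in timelike directions. Borza, Rigoni and Zoghlami showed that it fails on the three-dimensional sub-Lorentzian Heisenberg group with its Haar measure, and that so does the weaker timelike measure contraction property $\tmcp(K,N)$. We prove that $\tcd(K,N)$ fails on every strongly causal sub-Lorentzian manifold which is not Lorentzian, for all $K\in\R$, all $N\in(1,\infty]$ and every Radon measure of full support. The rank of the distribution may vary, and abnormal geodesics are allowed. The proof contradicts the one-dimensional form of the condition along the maximizers issuing from suitable hypersurfaces. The second half of their result does not extend: we show that every sub-Lorentzian Heisenberg group of dimension at least five satisfies $\tmcp(0,N)$, for an explicit finite $N$.
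\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

McCann \cite{McC20} and Mondino--Suhr \cite{MS23} proved that a lower bound on the timelike Ricci curvature of a spacetime is equivalent to a convexity property of the Boltzmann entropy along the geodesics of a Lorentzian optimal transport problem. Cavalletti and Mondino \cite{CM24} turned this property into a definition on the Lorentzian pre-length spaces of \cite{KS18}; see also Braun \cite{Bra23}. The resulting \emph{timelike curvature-dimension condition} $\tcd(K,N)$ is the counterpart of the $\cd(K,N)$ condition of Lott, Sturm and Villani. It implies a weaker bound, the \emph{timelike measure contraction property} $\tmcp(K,N)$.

Sub-Lorentzian manifolds are a basic test for these notions. On such a manifold the Lorentzian scalar product is given only on a bracket-generating distribution $\D\subset TM$, and causal curves must be tangent to $\D$. One still has a causal relation and a time separation $\tau$, so it makes sense to ask whether some measure satisfies $\tcd(K,N)$. To our knowledge, the only previous obstruction concerns a single space with a single measure.

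\begin{thm}[\cite{BRZ25}]\label{thm:brz}
The three-dimensional sub-Lorentzian Heisenberg group, with its Haar measure, satisfies neither $\tcd(K,N)$ nor $\tmcp(K,N)$, for any $K\in\R$ and $N\in(1,\infty)$.
\end{thm}

\noindent This result relies on explicit knowledge of the maximizing geodesics. In positive signature much more is known. For smooth positive measures, the $\cd$ condition was disproved by Juillet \cite{Jui21} when the rank of $\D$ is everywhere smaller than the dimension, by Magnabosco and Rossi \cite{MR23} for two-dimensional and strongly regular almost-Riemannian manifolds, and by Rizzi and Stefani \cite{RS23} in general. Navarro and Pan \cite{NP25} treated arbitrary measures of full support when $N<\infty$. The last two works rest on the heat flow and on the splitting theorem for $\mathsf{RCD}$ spaces, and we know of no substitute for either tool on a sub-Lorentzian manifold.

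\medskip

We start instead from the idea of \cite{MR23}. There, the measure is disintegrated along the geodesics normal to a hypersurface, and one contradicts the inequality
\begin{equation}\label{eq:intro}
(\log h)''\le -K,
\end{equation}
which the one-dimensional densities $h$ would have to satisfy. This method needs no ellipticity. Our main result is the following; see Sections \ref{sec:prel} and \ref{sec:tcd} for the definitions.

\begin{thm}\label{thm:main}
Let $M$ be a strongly causal sub-Lorentzian manifold such that $\D_x\neq T_xM$ for at least one $x\in M$, and let $\m$ be any Radon measure on $M$ with full support. Then $(M,\tau,\m)$ does not satisfy $\tcd_p(K,N)$, for any $p\in(0,1)$, $K\in\R$ and $N\in(1,\infty]$.
\end{thm}

\noindent Nothing is assumed on the step, on abnormal geodesics, or on the set where the rank drops. In particular, the theorem applies to structures that are Lorentzian on a dense open set.

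Two difficulties have to be overcome. The first is that $\m$ may be singular, and for $N=\infty$ there is no measure contraction property to exclude this. We show that $\m$ has a density which is locally bounded above and away from zero (Proposition \ref{prop:density}), in the spirit of Borell's theorem on log-concave measures \cite{Bor75}. The second is that the computation of $(\log h)''$ in \cite{MR23} requires control of the singular set. We avoid it by observing that \eqref{eq:intro} is linear in the logarithm of the density of $\m$, so that it passes to weak limits and holds on the nilpotent approximation. There it is an \emph{equality} for a family of hyperplanes. Its first variation with respect to the hypersurface must then vanish, and this produces isometries of the nilpotent approximation. The idea of reaching a contradiction through such isometries is due to Rizzi and Stefani \cite{RS23}.

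\medskip

In view of Theorem \ref{thm:brz}, one might expect $\tmcp$ to fail in the same generality, at least for contact structures. This is not so.

\begin{thm}\label{thm:tmcp}
Every sub-Lorentzian Heisenberg group of dimension $2d+1\ge5$, with its Haar measure, satisfies $\tmcp(0,N)$ for
\[
N=2d+3+2\pi a/\theta,
\]
where $a$ and $\theta$ are the structure constants defined in \eqref{eq:normalform}.
\end{thm}

\noindent Thus $\tcd$ cannot be replaced by $\tmcp$ in Theorem \ref{thm:main}, and the three-dimensional group is the only Heisenberg group on which $\tmcp$ fails. We do not claim that this value of $N$ is optimal.

\section{Preliminaries}\label{sec:prel}

\subsection{Sub-Lorentzian geometry}

Throughout, $M$ is a connected smooth manifold of dimension $n$, without boundary.

\begin{defn}
A \emph{sub-Lorentzian structure} on $M$ is a triple $(\U,\xi,g)$, where:
\begin{enumerate}[label=\roman*)]
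\item $\U$ is a vector bundle of rank $k+1$ over $M$, with a smooth time-oriented scalar product $g$ of signature $(+,-,\dots,-)$;
\item $\xi\colon\U\to TM$ is a bundle morphism, and $g$ is negative definite on $\ker\xi_x$ for every $x$;
\item the images under $\xi$ of the smooth sections of $\U$ are bracket generating.
\end{enumerate}
\end{defn}

By ii), $\xi$ identifies $\D_x=\xi(\U_x)$ with $(\ker\xi_x)^\perp$, which is a Lorentzian vector space. When $\xi$ is injective, this is the usual definition \cite{Gro02}. When $\D_x=T_xM$ for all $x$, the manifold is Lorentzian. We denote by $X_0,\dots,X_k$ the image of a local orthonormal frame of $\U$ whose first element is future timelike. We use iii) in the following form:
\begin{equation}\label{eq:chow}
\text{a submanifold to which all the $X_i$ are tangent has dimension $n$.}
\end{equation}

An absolutely continuous curve $\gamma$ is \emph{causal} if $\dot\gamma=\xi(u)$ for an integrable control $u$ with values in the closed future cone of $\U$. Its length, for this control, is $\int\sqrt{g(u,u)}$. We write $x\le y$ if a causal curve goes from $x$ to $y$. The \emph{time separation} $\tau(x,y)$ is the supremum of the lengths of such curves, and is zero if there are none. We write $x\ll y$ if $\tau(x,y)>0$. For $x\ll y$, a \emph{$t$-intermediate point} is a point $z$ with
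\[
x\le z\le y,\qquad \tau(x,z)=t\,\tau(x,y),\qquad\tau(z,y)=(1-t)\,\tau(x,y).
\]
A set is \emph{causally convex} if it contains every causal curve joining two of its points. We always assume that $M$ is \emph{strongly causal}, that is, every point has arbitrarily small causally convex open neighborhoods. This is weaker than global hyperbolicity.

\begin{example}\label{ex:basic}
The frame $X_0=\partial_t$, $X_1=\partial_x+t\partial_z$ on $\R^3$ defines the Heisenberg group of Theorem \ref{thm:brz}. The frame $X_0=\partial_t$, $X_1=t\partial_z$ on $\R^2$ defines a Lorentzian version of the Grushin plane, whose rank drops only on $\{t=0\}$.
\end{example}

\subsection{Maximizers from a hypersurface}

The \emph{cometric} and the \emph{Hamiltonian} are
\[
\G=X_0\otimes X_0-\sum_{i=1}^kX_i\otimes X_i,\qquad H(\lambda)=\tfrac12\G(\lambda,\lambda).
\]
We also view $\G$ as a map from $T_x^*M$ onto $\D_x$, and we set $\nabla\varphi=\G\,\de\varphi$. A covector $\lambda$ is \emph{future timelike} if $H(\lambda)>0$ and $\lambda(X_0)>0$, and it is \emph{unit} if moreover $2H(\lambda)=1$. Let $\exp(\lambda)$ be the base point of $e^{\vec H}(\lambda)$, and let $\exp_x$ be the restriction of $\exp$ to $T_x^*M$. The curve $t\mapsto\exp(t\lambda)$ has initial velocity $\G\lambda$.

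\begin{defn}
A \emph{calibration} on an open set $W$ is a function $\varphi\in C^\infty(W)$ whose differential is everywhere a unit covector. We denote by $\Psi_s$ the flow of $\nabla\varphi$, and call its orbits \emph{rays}.
\end{defn}

Calibrations are the solutions of the Hamilton--Jacobi equation $2H(\de\varphi)=1$, and $\Psi_s(x)=\exp(s\,\de_x\varphi)$. Since $\de\varphi(\nabla\varphi)=1$, the method of characteristics applies to their level sets and gives two standard facts.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} A hypersurface with a unit conormal is locally the zero set of a calibration, which depends smoothly on the hypersurface.
\item\label{C2} Let $\varphi$ be a calibration near $y$, and let $\Sigma$ be its level set through $y$. Perturb the frame $(X_i)$ and the Cauchy datum $\varphi|_\Sigma$ smoothly in a parameter. For small values of the parameter, the perturbed Cauchy problem is solved by a calibration on a fixed neighborhood of $y$, which depends smoothly on the parameter and reduces to $\varphi$ when it vanishes.
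\end{enumerate}
The next lemma shows that a calibration is locally the signed time separation from its zero set.

\begin{lem}\label{lem:calib}
Let $\varphi$ be a calibration on $W$, and let $O\Subset W$ be open and causally convex. If $x,y\in O$ and $x\le y$, then
\[
\tau(x,y)\le s:=\varphi(y)-\varphi(x),
\]
with equality if and only if $y=\Psi_s(x)$. In that case, if $s>0$, the only $t$-intermediate point of $x$ and $y$ is $\Psi_{ts}(x)$.
\end{lem}

\begin{proof}
Let $v$ be the section of $\U$ with components $(X_0\varphi,-X_1\varphi,\dots,-X_k\varphi)$. It is a future unit timelike section, $\xi(v)=\nabla\varphi$, and $\de\varphi(\xi(u))=g(u,v)$. A causal curve from $x$ to $y$ stays in $O$, where $g(u,v)$ is comparable to the size of a causal control $u$. Hence the curve can be parametrized by $\varphi$ on an interval of length $s$. Its control is then $v+u^\perp$, with $g(v,u^\perp)=0$ and $|u^\perp|^2:=-g(u^\perp,u^\perp)\le1$. Its length is
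\[
\int\sqrt{1-|u^\perp|^2}\ \le\ s-\frac12\int|u^\perp|^2 .
\]
This proves the inequality, and equality holds along rays. If $\tau(x,y)=s$, then $u^\perp\to0$ in $L^2$ along a maximizing sequence, and Gr\"onwall's lemma gives $y=\Psi_s(x)$. Finally, a $t$-intermediate point $z$ lies in $O$, and equality must hold for both $(x,z)$ and $(z,y)$. So $z=\Psi_{ts}(x)$.
\end{proof}

Fix a unit covector $\lambda_0$, and apply \ref{C1} to the coordinate hyperplanes annihilated by the unit covectors near $\lambda_0$. We obtain an open neighborhood $\mathcal U$ of $\lambda_0$ in the bundle of unit covectors, open sets $O\Subset W$ with $O$ causally convex, and $s_0>0$, with the following property. Every $\lambda\in\mathcal U$ is the differential, at its base point, of a calibration on $W$, and $\exp(s\lambda)\in O$ for $|s|<s_0$.

We call a covector \emph{short} if it equals $s\lambda$ with $\lambda\in\mathcal U$ and $0<s<s_0$, for some such choice of $\mathcal U$ and $s_0$. Short covectors form an open subset of $T^*M$, and all small positive multiples of a future timelike covector are short. If $q\in T_x^*M$ is short, Lemma \ref{lem:calib} gives
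\begin{equation}\label{eq:short}
\tau(x,\exp q)^2=2H(q),
\end{equation}
and $\exp(tq)$ is the only $t$-intermediate point of $x$ and $\exp q$. Moreover, $-q$ is short for the opposite time orientation.

\subsection{Regular covectors}

A short covector $q\in T_x^*M$ is \emph{regular} if $\exp_x$ is a local diffeomorphism at $q$. We then call $(x,\exp q)$ a \emph{regular pair}. By the inverse function theorem, every pair $(a,b)$ near a regular pair is joined by a short covector depending smoothly on $(a,b)$. Hence, near a regular pair, $\tau$ is smooth and positive, and the $t$-intermediate point $Z_t(a,b)$ is unique and smooth in $(t,a,b)$.

The following lemma plays the role of the sub-Riemannian results of Rifford--Tr\'elat \cite{RT05} and Agrachev \cite{Agr09}.

\begin{lem}\label{lem:regular}
For every $x\in M$, regular covectors are dense among the short covectors of $T_x^*M$.
\end{lem}

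\begin{proof}
Let $\mathcal V\subset T_x^*M$ be a nonempty open set of short covectors. Shrinking it, we may assume that $\exp_x$ has constant rank $j$ on $\mathcal V$, and that $S=\exp_x(\mathcal V)$ is a submanifold of dimension $j$. We must show that $j=n$.

The Lagrangian submanifold $\Lambda=e^{\vec H}(\mathcal V)$ submerses onto $S$, with fibers $\Lambda_y\subset T_y^*M$ of dimension $n-j$. Since $\Lambda$ is Lagrangian, the vectors tangent to $\Lambda_y$ annihilate $T_yS$. By counting dimensions, if $\lambda\in\Lambda_y$ and $\eta$ annihilates $T_yS$, then $\lambda+s\eta\in\Lambda_y$ for small $s$. By \eqref{eq:short} and conservation of $H$, we have $2H=\tau(x,y)^2$ on $\Lambda_y$. Therefore
\[
\G(\lambda,\eta)=\G(\eta,\eta)=0.
\]
In Minkowski space, a null vector orthogonal to a timelike vector is zero. So $\eta(X_i)=0$ for all $i$. Hence all the $X_i$ are tangent to $S$, and $j=n$ by \eqref{eq:chow}.
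\end{proof}

\section{The timelike curvature-dimension condition}\label{sec:tcd}

\subsection{$\tcd$ spaces}

Let $\m$ be a Radon measure on $M$. For a compactly supported probability measure $\mu$, we set $\Ent(\mu)=\int\rho\log\rho\,\de\m$ if $\mu=\rho\m$, and $\Ent(\mu)=+\infty$ if $\mu$ is not absolutely continuous. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\Ent(\mu)\ge-\log\m(E)\qquad\text{if $\mu$ is concentrated on $E$.}
\end{equation}

Fix $p\in(0,1)$. A coupling of $\mu_0$ and $\mu_1$ is \emph{optimal} if it maximizes $\int\tau^p$ among the couplings concentrated on $\{x\le y\}$. A family $(\mu_t)_{t\in[0,1]}$ is an \emph{interpolation} if, for each $t$, there is a random triple $(x,z,y)$ with marginals $\mu_0,\mu_t,\mu_1$ such that the law of $(x,y)$ is optimal and $z$ is almost surely a $t$-intermediate point of $x$ and $y$.

We call a pair $(\mu_0,\mu_1)$ of compactly supported probability measures \emph{dualisable} if there are continuous functions $f_0,f_1$ on their supports such that
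\begin{equation}\label{eq:dual}
\tau(x,y)^p\le f_0(x)+f_1(y)\qquad\text{whenever }x\le y,
\end{equation}
and such that the causal pairs realizing equality satisfy $x\ll y$ and carry a coupling of $\mu_0$ and $\mu_1$. The optimal couplings are then exactly those concentrated on this contact set.

\begin{defn}\label{def:tcd}
We say that $(M,\tau,\m)$ satisfies $\tcd_p(K,\infty)$ if, for every dualisable pair $(\mu_0,\mu_1)$ with finite entropies, there are an optimal coupling $\pi$ and an interpolation $(\mu_t)$ such that
\begin{equation}\label{eq:tcd}
\Ent(\mu_t)\le(1-t)\Ent(\mu_0)+t\Ent(\mu_1)-\frac K2\,t(1-t)\int\tau^2\,\de\pi,\qquad t\in[0,1].
\end{equation}
\end{defn}

\begin{rmk}\label{rmk:versions}
Definition \ref{def:tcd} is deliberately weak. Dualisable pairs are strongly timelike $p$-dualisable in the sense of \cite{CM24}, and the geodesics of \cite{CM24,Bra23} between them are interpolations. The inequality of \cite{CM24} is a $(K,N)$-convexity of the entropy, which implies \eqref{eq:tcd}. The inequalities of \cite{Bra23} are required for all $N'\ge N$, and give \eqref{eq:tcd} as $N'\to\infty$. So each of these versions of $\tcd_p(K,N)$, weak or strong, implies Definition \ref{def:tcd}, and it suffices to disprove the latter.
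\end{rmk}

For the rest of this section, $\m$ has full support and $(M,\tau,\m)$ satisfies $\tcd_p(K,\infty)$. We work in a causally convex coordinate domain. We write $B_r(x)$ for closed Euclidean balls, and set
\[
\vartheta_r(x)=r^{-n}\,\m(B_r(x)).
\]
We only test \eqref{eq:tcd} on the two kinds of pairs in the next two lemmas.

\begin{lem}\label{lem:bm}
Let $(x,y)$ be a regular pair. There are $C,r_0>0$ such that, for all $(a,b)$ near $(x,y)$, all $t\in(0,1)$ and all $r<r_0$,
\begin{equation}\label{eq:bm}
\vartheta_{Cr}\big(Z_t(a,b)\big)\ge C^{-1}\,\vartheta_r(a)^{1-t}\,\vartheta_r(b)^t .
\end{equation}
\end{lem}

\begin{proof}
Let $\mu_0$ and $\mu_1$ be the normalized restrictions of $\m$ to $B_r(a)$ and $B_r(b)$. The function $\tau$ is continuous and positive on the product of these balls, so the pair is dualisable by Kantorovich duality. Since $Z_t$ is Lipschitz, uniformly in $t$, any interpolation $\mu_t$ is concentrated on $B_{Cr}(Z_t(a,b))$. Now combine \eqref{eq:tcd} with \eqref{eq:jensen}.
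\end{proof}

\begin{lem}\label{lem:transl}
Let $\varphi$ and $O$ be as in Lemma \ref{lem:calib}. Let $\mu$ be a compactly supported probability measure, and let $s>0$ be such that $\Psi_t(\supp\mu)\subset O$ for $|t|\le s$. Set $e(t)=\Ent((\Psi_t)_\#\mu)$. If $e(-s)$ and $e(s)$ are finite, then
\[
e(0)\le\tfrac12\big(e(-s)+e(s)\big)-\tfrac12Ks^2 .
\]
\end{lem}

\begin{proof}
Put $\sigma=2s$. By Lemma \ref{lem:calib} and the strict concavity of the $p$-th power, for $x\le y$ in $O$ we have
\[
\tau(x,y)^p\le\big(\varphi(y)-\varphi(x)\big)^p\le\sigma^p+p\,\sigma^{p-1}\big(\varphi(y)-\varphi(x)-\sigma\big),
\]
with equality throughout if and only if $y=\Psi_\sigma(x)$. So the pair $((\Psi_{-s})_\#\mu,(\Psi_s)_\#\mu)$ is dualisable, and its only optimal coupling is induced by $\Psi_\sigma$. By Lemma \ref{lem:calib} again, every interpolation equals $\mu$ at time $1/2$. The claim is \eqref{eq:tcd} at that time.
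\end{proof}

\subsection{Regularity of the reference measure}

\begin{prop}\label{prop:density}
In coordinates, $\m=e^w\,\de x$ with $w\in L^\infty_{\mathrm{loc}}$.
\end{prop}

\begin{proof}
Call a set $S$ \emph{thick} if there are $c,r_0>0$ such that $\vartheta_r\ge c$ on $S$ for all $r<r_0$. By the Besicovitch differentiation theorem, $\liminf_{r\to0}\vartheta_r(x)>0$ for $\m$-almost every $x$. As $\m$ has full support, thick points are dense.

\smallskip\noindent\emph{Step 1: every nonempty open set $W$ contains a nonempty thick open set.}
Let $S\subset W$ be a nonempty thick submanifold of maximal dimension $j\ge0$, and suppose that $j<n$. By \eqref{eq:chow}, there is $a\in S$ with $\D_a\not\subset T_aS$. The short covectors $q\in T_a^*M$ with $\G q\notin T_aS$ form a nonempty open set. By Lemma \ref{lem:regular}, one of them is regular. Since $\exp_a$ is open near it, we may perturb it so that $b=\exp q$ is a thick point.

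Consider the map $(t,a')\mapsto Z_t(a',b)$, for $a'\in S$ near $a$. At $t=0$ it is the inclusion of $S$, and its $t$-derivative at $(0,a)$ is $\G q\notin T_aS$. So it is an immersion at $(0,a)$. For a small $\delta>0$ and a small neighborhood $S'\subset S$ of $a$, the image of $(0,\delta)\times S'$ is a submanifold of $W$ of dimension $j+1$. It is thick by \eqref{eq:bm}, which is a contradiction. Hence the union $\mathcal G$ of all thick open sets is dense.

\smallskip\noindent\emph{Step 2: upper bound.}
Fix a point $x$. By Lemma \ref{lem:regular}, there is a regular pair $(x,y)$ with $y\in\mathcal G$. Since $Z_1(a,b)=b$, we can fix $t<1$ such that $Z_t(x,\cdot)$ is a local diffeomorphism at $y$. Then there is a ball $B$ such that, for all $a$ near $x$, the image under $Z_t(a,\cdot)$ of a small thick neighborhood of $y$ contains $B$. By \eqref{eq:bm},
\[
\vartheta_{Cr}(z)\ge c\,\vartheta_r(a)^{1-t}\qquad\text{for all }z\in B\text{ and all small }r,
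\]
with constants independent of $a$. By Fubini's theorem, $\int_B\vartheta_{Cr}(z)\,\de z$ is bounded as $r\to0$. So $\vartheta_r(a)$ is bounded, uniformly for $a$ near $x$ and $r$ small. Hence $\m$ has a locally bounded density, and on each thick open set this density is bounded away from zero.

\smallskip\noindent\emph{Step 3: lower bound.}
Fix a point $x$. By Lemma \ref{lem:regular} and Step 1, among the small short covectors $q\in T_x^*M$, those with $\exp q\in\mathcal G$ form a dense open subset. The same holds for the condition $\exp(-q)\in\mathcal G$, by reversing the time orientation. Choose $q=s\lambda$, with $\lambda$ unit, satisfying both conditions. Let $\varphi$ and $O$ be as in the definition of a short covector, so that $\Psi_{\pm s}(x)\in\mathcal G$.

For $a$ near $x$ and $r$ small, let $\mu$ be the normalized Lebesgue measure on $B_r(a)$. The measures $(\Psi_{\pm s})_\#\mu$ are supported in two fixed thick open sets, so their densities with respect to $\m$ are at most $Cr^{-n}$. By \eqref{eq:jensen} and Lemma \ref{lem:transl},
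\[
-\log\m(B_r(a))\le\Ent(\mu)\le-n\log r+C' .
\]
Thus a neighborhood of $x$ is thick, and the proof is complete.
\end{proof}

\subsection{One-dimensional localization}

Let $\varphi$ be a calibration. Disintegrate $\m$ along its rays, indexed by the points $y$ of a level set. Up to a factor independent of $s$, the density on the ray through $y$ is
\[
h_y(s)=e^{w(\Psi_s(y))}\det\de\Psi_s(y).
\]
With $V=\nabla\varphi$, we have $(\log h_y)'=(Vw+\dive V)\circ\Psi_s$, where $\dive$ is the Euclidean divergence of the chart. So the next statement is the weak form of \eqref{eq:intro}. Vector fields act on distributions by $\langle VT,\psi\rangle=-\langle T,\dive(\psi V)\rangle$.

\begin{prop}\label{prop:local}
For every calibration $\varphi$ on an open subset of the chart, the field $V=\nabla\varphi$ satisfies
\begin{equation}\label{eq:needle}
V\big(Vw+\dive V\big)\le-K\qquad\text{in the sense of distributions.}
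\end{equation}
\end{prop}

\begin{proof}
By a partition of unity, it suffices to test \eqref{eq:needle} against a smooth probability density $\psi$ supported in a causally convex open set $O$ compactly contained in the domain of $\varphi$. For $\mu=\psi\,\de x$ and small $|s|$, a change of variables gives
\[
e(s)=\Ent\big((\Psi_s)_\#\mu\big)=\int\psi\log\psi\,\de x-\int\big(w\circ\Psi_s+\log\det\de\Psi_s\big)\psi\,\de x .
\]
This is finite by Proposition \ref{prop:density}. It is smooth in $s$, because the flow can be moved from $w$ onto $\psi$, and $e''(0)=-\langle V(Vw+\dive V),\psi\rangle$. Lemma \ref{lem:transl} gives $e''(0)\ge K$.
\end{proof}

\section{Sub-Lorentzian manifolds do not satisfy $\tcd$}\label{sec:proof}

We keep the assumption that $\m$ has full support and satisfies $\tcd_p(K,\infty)$. We fix a point $o\in M$ and set $n_1=\dim\D_o$. Our goal is to show that $n_1=n$.

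\subsection{Passing to the nilpotent approximation}

Since $\ker\xi_o$ is spacelike, we can choose the frame so that $X_0(o),\dots,X_{n_1-1}(o)$ is a basis of $\D_o$ and $X_i(o)=0$ for $i\ge n_1$. We recall the following facts, valid for any bracket-generating family of vector fields \cite{Bel96}, \cite[Ch.~10]{ABB20}.

There are \emph{privileged coordinates} $x_0,\dots,x_{n-1}$ centered at $o$, with positive integer weights $\nu_j$, such that $\nu_j=1$ exactly for $j<n_1$, and $\D_o$ is spanned by the $\partial_{x_j}$ with $j<n_1$. Let $\delta_\eps$ be the dilation $x_j\mapsto\eps^{\nu_j}x_j$. The fields $X_i^\eps=\eps\,(\delta_{1/\eps})_*X_i$ depend smoothly on $\eps$ up to $\eps=0$, on every compact subset of $\R^n$. Their limits $\hat X_i$ are bracket generating, and $\hat X_ix_j$ is a weighted homogeneous polynomial of degree $\nu_j-1$.

In particular, every constant linear combination of the $\hat X_i$ is complete and divergence free. After a linear change of the coordinates of weight one,
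\begin{equation}\label{eq:priv}
\hat X_ix_j=\delta_{ij}\quad\text{for }0\le i\le k,\ j<n_1,\qquad\text{and}\qquad\hat X_i(0)=0\quad\text{for }i\ge n_1 .
\end{equation}
We write $\hat\G$ and $\hat\nabla$ for the cometric and the gradient of the frame $(\hat X_i)$.

\begin{lem}\label{lem:limit}
There is $\hat w\in L^\infty(\R^n)$ such that, for every calibration $\varphi$ of $(\hat X_i)$ on an open subset of $\R^n$, the field $V=\hat\nabla\varphi$ satisfies
\begin{equation}\label{eq:limit}
V\big(V\hat w+\dive V\big)\le0\qquad\text{in the sense of distributions.}
\end{equation}
\end{lem}

\begin{proof}
By Proposition \ref{prop:density}, $w$ is bounded near $o$. So, along some sequence $\eps\to0$, the functions $w_\eps=w\circ\delta_\eps$ converge weakly$^*$ on every compact set to a function $\hat w\in L^\infty(\R^n)$.

Let $\varphi$ be a calibration of $(\hat X_i)$ near a point $y$. By \ref{C2}, on a fixed neighborhood of $y$ there are calibrations $\varphi^\eps$ of $(X_i^\eps)$ converging smoothly to $\varphi$. Let $V^\eps$ be their gradients for the frame $(X_i^\eps)$. The function $\eps\,\varphi^\eps\circ\delta_{1/\eps}$ is a calibration of the original structure, and \eqref{eq:needle} rescales to
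\[
V^\eps\big(V^\eps w_\eps+\dive V^\eps\big)\le-K\eps^2 .
\]
The left-hand side is affine in $w_\eps$, and $V^\eps\to V$ smoothly. So we can pass to the limit.
\end{proof}

\subsection{Contradicting the $\tcd$ condition}

\begin{lem}\label{lem:killing}
The flows of $\hat X_0,\dots,\hat X_{n_1-1}$ preserve $\hat\G$.
\end{lem}

\begin{proof}
Let $\ell=\sum_{j<n_1}c_jx_j$, with $c_0=(1+\sum_{j\ge1}c_j^2)^{1/2}$. By \eqref{eq:priv}, $\ell$ is a calibration on all of $\R^n$, and
\[
V=\hat\nabla\ell=c_0\hat X_0-\sum_{1\le j<n_1}c_j\hat X_j .
\]
These fields span the same vector space as $\hat X_0,\dots,\hat X_{n_1-1}$. So it suffices to show that the Lie derivative $\mathcal L_V\hat\G$ vanishes.

\smallskip\noindent\emph{Step 1: equality holds in \eqref{eq:limit} for $\ell$.}
The field $V$ is complete and divergence free, and \eqref{eq:limit} reads $V^2\hat w\le0$. For every test function $\psi\ge0$, the function $s\mapsto\int(\hat w\circ e^{sV})\psi\,\de x$ is therefore concave and bounded on $\R$. So it is constant, and $V\hat w=0$.

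\smallskip\noindent\emph{Step 2: first variation.}
Let $F$ be a smooth function near a point $y$, with $VF=0$. By \ref{C2}, for small $|\kappa|$ there is a calibration $\varphi_\kappa$ near $y$ which equals $\ell+\kappa F$ on $\Sigma=\{\ell=\ell(y)\}$, with $\varphi_0=\ell$. Differentiating the Hamilton--Jacobi equation at $\kappa=0$, we see that $\partial_\kappa\varphi_\kappa|_{\kappa=0}$ is annihilated by $V$. It equals $F$ on $\Sigma$, hence near $y$. Thus
\[
V_\kappa:=\hat\nabla\varphi_\kappa=V+\kappa\,\hat\nabla F+O(\kappa^2).
\]
For a test function $\psi\ge0$, the function $\kappa\mapsto\langle V_\kappa(V_\kappa\hat w+\dive V_\kappa),\psi\rangle$ is smooth. It is nonpositive by \eqref{eq:limit}, and it vanishes at $\kappa=0$ by Step 1. So its derivative vanishes at $\kappa=0$. Since $V\hat w+\dive V=0$, this says that
\begin{equation}\label{eq:firstvar}
V(LF)=0,\qquad\text{where}\quad LF:=(\hat\nabla F)\hat w+\dive\hat\nabla F .
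\end{equation}
The function $F^2$ is also annihilated by $V$, and $L(F^2)=2F\,LF+2\hat\G(\de F,\de F)$. Applying \eqref{eq:firstvar} to both $F$ and $F^2$, we eliminate $\hat w$ and find
\begin{equation}\label{eq:invariant}
V\big(\hat\G(\de F,\de F)\big)=0\qquad\text{whenever }VF=0 .
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
Every covector at $y$ annihilating $V(y)$ is the differential of such a function $F$. By \eqref{eq:invariant}, the symmetric form $\mathcal L_V\hat\G$ vanishes on this hyperplane of covectors. Moreover, since $V\ell=1$,
\[
(\mathcal L_V\hat\G)\,\de\ell=[V,\hat\nabla\ell]-\hat\G\,\de(V\ell)=0 .
\]
The hyperplane and $\de\ell$ span the cotangent space, so $\mathcal L_V\hat\G=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Remark \ref{rmk:versions}, we may suppose that $\tcd_p(K,\infty)$ holds. Let $o\in M$ be arbitrary. For $i,j<n_1$, we have $\hat X_j=\pm\hat\G\,\de x_j$ by \eqref{eq:priv}, and Lemma \ref{lem:killing} gives
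\[
[\hat X_i,\hat X_j]=\pm\hat\G\,\de(\hat X_ix_j)=0 .
\]
So $\hat X_0,\dots,\hat X_{n_1-1}$ commute. By \eqref{eq:priv}, the orbit $S$ of the origin under their flows is a graph over the coordinates of weight one, and has dimension $n_1$. These flows preserve the tensor
\[
\sum_{i\ge n_1}\hat X_i\otimes\hat X_i=\hat X_0\otimes\hat X_0-\sum_{1\le j<n_1}\hat X_j\otimes\hat X_j-\hat\G .
\]
It vanishes at the origin, hence on $S$. Being a sum of squares, it forces $\hat X_i=0$ on $S$ for every $i\ge n_1$. Thus all the $\hat X_i$ are tangent to $S$. They are bracket generating, so $n_1=n$. We conclude that $\D_o=T_oM$ for every $o\in M$, contrary to the hypothesis.
\end{proof}

\begin{rmk}
In both structures of Example \ref{ex:basic}, take $\ell=t$ and $F=z$. Then $\hat\G(\de F,\de F)=-t^2$, which violates \eqref{eq:invariant}. Scaled back to size $\eps$, the hypersurfaces used in the proof are close to $\{t+\kappa z/\eps=0\}$. As $\eps\to0$, these converge to the hypersurface $\{z=0\}$, which has a characteristic point at the origin. In the Grushin case this is the curve used in \cite{MR23}. So characteristic points are still the source of the obstruction, although we never compute at one.
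\end{rmk}

\section{Heisenberg groups of dimension at least five satisfy $\tmcp$}\label{sec:tmcp}

Following \cite{CM24}, we say that $(M,\tau,\m)$ satisfies $\tmcp(0,N)$ if the following holds for both time orientations. For every $o\in M$, and every compactly supported probability measure $\mu_1$ of finite entropy concentrated on $\{y: o\ll y\}$, there is an interpolation from $\delta_o$ to $\mu_1$ such that
\begin{equation}\label{eq:tmcp}
\Ent(\mu_t)\le\Ent(\mu_1)-N\log t,\qquad t\in(0,1].
\end{equation}

Let $g$ be a time-oriented Lorentzian scalar product and $\omega$ a symplectic form on $\R^{2d}$. The associated \emph{sub-Lorentzian Heisenberg group} is $\R^{2d}\times\R$, with product
\[
(x,z)\cdot(x',z')=\big(x+x',\,z+z'+\tfrac12\omega(x,x')\big)
\]
and with the left-invariant structure given by $g$ on the first layer. Admissible curves satisfy $\dot z=\frac12\omega(x,\dot x)$, and the Haar measure $\m$ is the Lebesgue measure.

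An invertible element of $\mathfrak{so}(1,2d-1)$ is the orthogonal sum of a boost and $d-1$ rotations. So there are coordinates $x=(x_0,x_1,\zeta_1,\dots,\zeta_{d-1})$, with $\zeta_j\in\R^2=\mathbb C$, in which
\begin{equation}\label{eq:normalform}
g=\de x_0^2-\de x_1^2-\sum_j|\de\zeta_j|^2,\qquad
\omega=a\,\de x_0\wedge\de x_1+\sum_j\theta_j\,\de\zeta_j^1\wedge\de\zeta_j^2,
\end{equation}
where $a,\theta_j>0$. We assume $d\ge2$, and set $\theta=\max_j\theta_j$ and $I=(-\pi/\theta,\pi/\theta)$.

\subsection{The time separation}

We use the null coordinates $u=x_0+x_1$ and $v=x_0-x_1$. For $\lambda\in I$, put $s_0=a\lambda$, $s_j=\theta_j\lambda$, and
\[
Q_\lambda(x)=uv\;s_0\coth s_0-\sum_j|\zeta_j|^2\,s_j\cot s_j .
\]
All formulas are extended by continuity to $\lambda=0$. If $u,v>0$, let $\gamma_{x,\lambda}$ be the admissible curve from the identity $e$ whose projection $x(t)$, for $t\in[0,1]$, is
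\begin{equation}\label{eq:curves}
u(t)=u\,\frac{e^{2s_0t}-1}{e^{2s_0}-1},\qquad
v(t)=v\,\frac{1-e^{-2s_0t}}{1-e^{-2s_0}},\qquad
\zeta_j(t)=\zeta_j\,\frac{e^{2is_jt}-1}{e^{2is_j}-1}.
\end{equation}
Along this curve, $\dot u\dot v$ and each $|\dot\zeta_j|$ are constant.

The next lemma combines the classical Dido problem, in the form used by Gaveau \cite{Gav77}, with the Lorentzian isoperimetric problem studied in \cite{BRZ25}.

\begin{lem}\label{lem:upper}
If $e\le(x,z)$, then $\tau(e,(x,z))^2\le Q_\lambda(x)-4\lambda z$ for every $\lambda\in I$. The curve $\gamma_{x,\lambda}$ ends at $(x,z)$ with $4z=\partial_\lambda Q_\lambda(x)$, and along it $g(\dot x,\dot x)=Q_\lambda(x)-4\lambda z$.
\end{lem}

\begin{proof}
Consider a planar curve $(u(t),v(t))$, nondecreasing in both variables, from the origin to $(u,v)$ with $u,v>0$. Set $L=\int\sqrt{\dot u\dot v}\,\de t$ and
\[
A_0=\frac12\int(x_0\dot x_1-x_1\dot x_0)\,\de t=\frac12\int v(t)\dot u(t)\,\de t-\frac{uv}4 .
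\]
For $s>0$, put $\beta=v/(1-e^{-2s})$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:hyp}
L^2\le\int\big(\beta-v(t)\big)\dot u\,\de t\int\frac{\dot v\,\de t}{\beta-v(t)}=uv\,s\coth s-4sA_0 .
\end{equation}
Exchanging $u$ and $v$, and using continuity, we get \eqref{eq:hyp} for all $s\in\R$. It is trivially true if $uv=0$. Equality holds for the curve in \eqref{eq:curves} when $s=s_0$.

Next, consider a Lipschitz curve $[0,1]\to\mathbb C$ from $0$ to $\zeta$, with energy $E=\int|\dot\zeta|^2$ and signed area $A=\frac12\int\zeta\wedge\dot\zeta$. For $|s|<\pi$, the quadratic functional $E-4sA$ is positive definite on loops, by the isoperimetric inequality. So with fixed endpoints it is minimized by its critical point, the circular arc solving $\ddot\zeta=2is\dot\zeta$. Evaluating on this arc, we obtain
\begin{equation}\label{eq:circ}
E\ge|\zeta|^2\,s\cot s+4sA .
\end{equation}
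Equality holds for the curve $\zeta_j(t)$ in \eqref{eq:curves} when $s=s_j$.

Now take a causal curve from $e$ to $(x,z)$, so that $z=aA_0+\sum_j\theta_jA_j$. Since $\sum_j|\dot\zeta_j|^2\le\dot u\dot v$, the $\zeta_j$ are Lipschitz functions of the proper time of the projection $(u(t),v(t))$. Normalize this proper time to run over $[0,1]$, and let $E_j$ be the energies in this parameter (they are zero if $L=0$). By Jensen's inequality, the squared length of the curve is at most $L^2-\sum_jE_j$. By \eqref{eq:hyp} and \eqref{eq:circ},
\begin{equation}\label{eq:sum}
L^2-\sum_jE_j\le Q_\lambda(x)-4\lambda z\qquad\text{for all }\lambda\in I .
\end{equation}
This proves the first claim.

For the curve $\gamma_{x,\lambda}$, causal or not, the left-hand side of \eqref{eq:sum} is the constant $g(\dot x,\dot x)$. The inequality holds for every value of the parameter, with equality at $\lambda$. So $\lambda$ is a critical point of the right-hand side, which gives the remaining claims.
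\end{proof}

Set $S_0=\sinh$ and $S_j=\sin$ for $j\ge1$, and let $k_j(s)=\int_0^srS_j(r)\,\de r$. Differentiating twice,
\begin{equation}\label{eq:second}
\partial_\lambda^2Q_\lambda(x)=2a^2\,uv\,\frac{k_0(s_0)}{S_0(s_0)^3}+2\sum_{j\ge1}\theta_j^2|\zeta_j|^2\,\frac{k_j(s_j)}{S_j(s_j)^3}.
\end{equation}
Let $\Omega=\{x: u>0,\ v>0,\ \zeta_j\neq0\text{ for all }j\}$. For $x\in\Omega$, every term in \eqref{eq:second} is positive, and $Q_\lambda(x)\to+\infty$ at both ends of $I$. Therefore
\[
\Theta\colon\Omega\times I\to\Omega\times\R,\qquad\Theta(x,\lambda)=\big(x,\tfrac14\partial_\lambda Q_\lambda(x)\big),
\]
is a diffeomorphism, with Jacobian determinant $\frac14\partial^2_\lambda Q_\lambda(x)$. The set $\Omega\times\R$ contains almost every point of the future of $e$. If $e\ll\Theta(x,\lambda)$, then Lemma \ref{lem:upper} shows that $\gamma_{x,\lambda}$ is timelike, has constant speed, and realizes the time separation.

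\begin{rmk}
These groups belong to the framework of \cite{CM24}. Causal curves parametrized by $x_0$ have uniformly Lipschitz projections, and length is a concave functional of the control. So causal diamonds are compact, maximizers exist, and $\tau$ is upper semicontinuous. The function $R=\inf_{\lambda\in I}(Q_\lambda(x)-4\lambda z)$ is a finite infimum of linear functions of $(uv,|\zeta_1|^2,\dots,|\zeta_{d-1}|^2,z)$ on the polyhedron $[0,\infty)^d\times\R$, and is therefore continuous \cite[Thm.~10.2]{Roc70}. On $\{u,v>0\}$ we have $\tau(e,\cdot)^2\le\max(R,0)$, with equality on the dense set $\Omega\times\R$, hence everywhere by upper semicontinuity. Together with the bound $\tau(e,\cdot)^2\le uv$ on the future of $e$, this shows that $\tau$ is continuous.
\end{rmk}

\subsection{The contraction estimate}

The estimate below follows the pattern of the sub-Riemannian ones in \cite{Jui09,Riz16}. The new feature is the hyperbolic block, whose contribution is controlled because the circular blocks confine $\lambda$ to a bounded interval.

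\begin{proof}[Proof of Theorem \ref{thm:tmcp}]
By left invariance we may take $o=e$. The automorphism $(x,z)\mapsto(-x,z)$ reverses the time orientation and preserves $\m$, so one orientation suffices.

Fix $t\in(0,1]$. By \eqref{eq:curves}, the restriction of $\gamma_{x,\lambda}$ to $[0,t]$ is a reparametrization of $\gamma_{x(t),t\lambda}$. So the map $C_t$ sending $\gamma_{x,\lambda}(1)$ to $\gamma_{x,\lambda}(t)$ is given by
\[
C_t\big(\Theta(x,\lambda)\big)=\Theta\big(x(t),t\lambda\big).
\]
It is smooth and injective on $\Omega\times\R$. Set
\[
\sigma_j=\frac{S_j(ts_j)}{S_j(s_j)},\qquad\kappa_j=\frac{k_j(ts_j)}{k_j(s_j)},\qquad j=0,\dots,d-1 .
\]
For fixed $\lambda$, the linear map $x\mapsto x(t)$ multiplies $uv$ by $\sigma_0^2$ and $|\zeta_j|^2$ by $\sigma_j^2$, and its determinant is $\prod_j\sigma_j^2$. Passing from $(x,\lambda)$ to $(x(t),t\lambda)$ thus multiplies the $j$-th term of \eqref{eq:second} by $\kappa_j/\sigma_j$. Since all the terms are positive,
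\begin{equation}\label{eq:jac}
\det\de C_t=t\prod_i\sigma_i^2\cdot\frac{(\partial^2_\lambda Q)_{t\lambda}(x(t))}{(\partial_\lambda^2Q)_\lambda(x)}
\ \ge\ t\,\min_j\Big(\kappa_j\,\sigma_j\prod_{i\neq j}\sigma_i^2\Big).
\end{equation}

Let $\alpha=\pi a/\theta$, so that $|s_0|<\alpha$ and $|s_j|<\pi$ for $j\ge1$. By concavity, $\sin(tr)\ge t\sin r$ on $[0,\pi]$. Since $r\coth r\le1+r$, we also have $\sinh(tr)\ge t^{1+\alpha}\sinh r$ on $[0,\alpha]$. Using $k_j(ts)=t^2\int_0^srS_j(tr)\,\de r$, we deduce that
\[
\sigma_0\ge t^{1+\alpha},\qquad\kappa_0\ge t^{3+\alpha},\qquad\text{and}\qquad\sigma_j\ge t,\qquad\kappa_j\ge t^3\quad\text{for }j\ge1 .
\]
Inserting these bounds in \eqref{eq:jac} gives $\det\de C_t\ge t^{2d+3+2\alpha}=t^N$.

Finally, let $\mu_1$ be as in \eqref{eq:tmcp}. It is absolutely continuous, hence concentrated on $\Omega\times\R$. The measures $\mu_t=(C_t)_\#\mu_1$ form an interpolation from $\delta_e$ to $\mu_1$, and
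\[
\Ent(\mu_t)=\Ent(\mu_1)-\int\log\det\de C_t\,\de\mu_1\le\Ent(\mu_1)-N\log t .\qedhere
\]
\end{proof}

\begin{rmk}
When $d=1$ there is no circular block, and $\lambda$ ranges over all of $\R$. Then $\sigma_0$ and $\kappa_0$ decay exponentially as $|\lambda|\to\infty$, and no bound of the form $t^N$ can hold. This is the failure of $\tmcp$ in Theorem \ref{thm:brz}.
\end{rmk}

\end{document}
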